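\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}
{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcounter{step}
\newcommand{\proofstep}[1]{\medskip\refstepcounter{step}\noindent\emph{\underline{\smash{Step~\thestep: #1.}}}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aaff}{\mathbb{A}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GS}{\Gamma(\Ical)\!\setminus\!S}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
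\DeclareMathOperator{\fgt}{fgt}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Projective configuration counts via linear algebra]{Counting point configurations by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Fink, Nabijou and Silversmith on projective configuration counts. For their upper bound, we attach to each configuration being counted a rescaled Jacobian determinant. These polynomials are linearly independent, and their monomials are indexed by weighted transversals. No compactification or intersection theory is involved. For their dimension reduction, we recover a configuration from the linear relations among its points. The only inputs beyond linear algebra are generic smoothness and, for the second theorem, K\H{o}nig's theorem on regular bipartite graphs.
\end{abstract}

\maketitle
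\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Projective configuration counts}
Prescribing $n-3$ general cross-ratios of $n$ distinct points on $\PP^1$ leaves finitely many possibilities for the points, up to $\PGL_2$. Their number is called a \textbf{cross-ratio degree} \cite{Silversmith}. Fink, Nabijou and Silversmith \cite{FNS} extended this problem to projective spaces of any dimension.

Let $r \geqslant 2$. For a finite set $I$ with $|I| \geqslant r+1$, write $X(r,I)$ for the space of $\PGL_r$-orbits of linearly general $I$-tuples in $\PP^{r-1}$. Given $n \geqslant r+1$, put $k := n-r-1$ and let $\Ical = (I_1,\ldots,I_k)$ be a list of $(r+2)$-element subsets of $[n]$. Restricting a configuration to each $I_j$ defines a morphism
\[ \fgt_\Ical \colon X(r,[n]) \to \prod_{j=1}^k X(r,I_j) \]
whose source and target both have dimension $(r-1)k$. Its degree is the \textbf{projective configuration count} $d_{r,n}(\Ical)$. We reprove both main results of \cite{FNS}, in full generality.

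\subsection{Upper bound}
Let $S \subseteq [n]$ have size $r+1$. The \textbf{pruned configuration graph} $\GS$ is the bipartite graph with parts $[k]$ and $[n] \setminus S$ whose edges are the pairs $(j,i)$ with $i \in I_j \setminus S$. An \textbf{$m$-weighted transversal} is a function from the edges to $\mathbb{Z}_{\geqslant 0}$ whose values around every vertex add up to $m$. These form a finite set $T_m(\GS)$.

\begin{customthm}{A}[{\cite[Theorem~A]{FNS}}; Theorem~\ref{thm: upper bound} below] \label{thm: A}
For every $S \subseteq [n]$ of size $r+1$,
\[ d_{r,n}(\Ical) \leqslant |T_{r-1}(\GS)|. \]
\end{customthm}

We read the right-hand side as the dimension of a space of polynomials. The Jacobian matrix of $\fgt_\Ical$ at a configuration $p$ has one square block of size $r-1$ for each edge of $\GS$, and is zero elsewhere. Multiply each block by its own variable and take the determinant. The exponents of the resulting polynomial are weighted transversals. After a rescaling of the variables, this polynomial separates $p$ from all other points in its fibre. The polynomials attached to the points of a general fibre are therefore linearly independent, which is the theorem.

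\subsection{Dimension reduction}
The second result allows one to delete a marking shared by all the constraints. Set $I_j' := I_j \sqcup \{n+1\}$ and $\Ical' := (I_1',\ldots,I_k')$.

\begin{customthm}{B}[{\cite[Theorem~B]{FNS}}; Theorem~\ref{thm: dimension reduction} below] \label{thm: B}
The counts $d_{r+1,n+1}(\Ical')$ and $d_{r,n}(\Ical)$ are equal.
\end{customthm}

As in \cite{FNS}, this comes down to the birationality of a certain comparison map. There it is proved by constructing the preimage of a general point of the target, in eleven steps involving the Gelfand--MacPherson correspondence and Pl\"ucker coordinates. We show instead that the map is injective on a nonempty open subset of the source. No preimage then has to be constructed, or checked for linear generality.

\subsection{Earlier work}
The proofs of Theorem~\ref{thm: A} known to us all compute an intersection number on a compactification. For $r=2$ the result is due to Silversmith \cite[Theorem~1.1]{Silversmith}, and the proof in \cite[Section~2]{FNS} extends that argument. It uses Kleiman transversality on $(\PGL_r)^k$, the non-negativity of boundary contributions in $(\PP^{r^2-1})^k$, the Thom--Porteous formula, and two identities for Schur polynomials. Brakensiek, Eur, Larson and Li \cite[Theorem~C]{BELL} gave another proof for $r=2$, by intersecting divisors on $(\PP^1)^{n-3}$. To imitate it for $r \geqslant 3$ one would need the class of a $\PGL_r$-orbit closure, as computed by Kapranov \cite{Kapranov}, and would again have to control the boundary. Our proof takes place inside $X(r,[n])$ and uses none of these tools.

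We borrow several ideas. The matrices $g_j(p)$ of Section~\ref{sec: upper bound} lift the elements of $\PGL_r$ counted in \cite{Silversmith,FNS}. The Jacobian was used for $r=2$ in \cite{JK,BELL}, to decide when the count is nonzero. Bounding a finite set by means of polynomials that separate its elements is the standard linear algebra method of combinatorics \cite{BF}. Our polynomials are modelled on the classical Bezoutian (see e.g.\ \cite{Cardinal}), which vanishes at a pair of distinct solutions of a system and restricts to the Jacobian on the diagonal. Lemma~\ref{lem: motion} is a projective analogue of the averaging technique of rigidity theory \cite[Section~2.6]{Izmestiev}.

In the proof of Theorem~\ref{thm: B}, the comparison map of Step~\ref{step: factor} comes from \cite[Section~3]{FNS}. So does the use of matchings in Step~\ref{step: nonempty} to find a sparse matrix with nonzero maximal minors. What we add is the shorter route between the two. All arguments are given in full, and no result of \cite{FNS} is assumed.

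\subsection*{Notation}
As in \cite{FNS}, the ground field $\kk$ is algebraically closed of characteristic zero, and $[n] = \{1,\ldots,n\}$. When $k=0$ every number in Theorems~\ref{thm: A} and~\ref{thm: B} equals $1$, so we assume $k \geqslant 1$.

\section{Setup}

\subsection{Frames} \label{sec: frames}
A tuple of at least $r$ points in $\PP^{r-1}$ is \textbf{linearly general} if any $r$ of them are linearly independent. Let $U(r,I) \subseteq (\PP^{r-1})^I$ be the open set of such tuples, and let
\[ \pi_I \colon U(r,I) \to X(r,I) \]
be the quotient by $\PGL_r$. A linearly general $(r+1)$-tuple is called a \textbf{frame}, and $\PGL_r$ acts simply transitively on frames. Given $S \subseteq I$ of size $r+1$, we may thus \textbf{rigidify} by placing the points labelled by $S$ at a fixed frame. This identifies $X(r,I)$ with a nonempty open subset of $(\PP^{r-1})^{I \setminus S}$.

\subsection{Degrees} \label{sec: degrees}
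Let $f$ be a morphism between smooth irreducible varieties of equal dimension. Its degree is that of the function field extension if $f$ is dominant, and zero otherwise. Degrees multiply under composition. By generic smoothness \cite[Corollary~III.10.7]{Hartshorne}, a general fibre of $f$ consists of $\deg f$ distinct points, at each of which the differential of $f$ is invertible. In particular, if $f$ is injective on a nonempty open set then it is dominant, for dimension reasons, and $\deg f = 1$.

\section{Upper bound} \label{sec: upper bound}

\noindent Fix $S \subseteq [n]$ of size $r+1$, and put $m := r-1$.

\begin{theorem}[Theorem~\ref{thm: A}] \label{thm: upper bound}
We have $d_{r,n}(\Ical) \leqslant |T_m(\GS)|$.
\end{theorem}

Section~\ref{sec: motions} turns a pair of equivalent configurations into a tangent vector, and Section~\ref{sec: transversals} identifies the monomials of a block determinant. We combine the two in Section~\ref{sec: independence}.

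\subsection{Infinitesimal motions} \label{sec: motions}
Given a nonzero linear form $\ell$ on $\kk^r$, identify the chart $\{\ell \neq 0\} \subseteq \PP^{r-1}$ with the affine hyperplane $H := \{\ell = 1\} \subseteq \kk^r$. Points of the chart are then vectors, and the tangent space at each of them is $\ker \ell$.

\begin{lemma} \label{lem: motion}
Let $p,q \in H^I$ be linearly general. Suppose that $g p_i = \lambda_i q_i$ for all $i \in I$, where $g \in \GL_r$ and $\lambda_i \in \kk^\times$. Then the differential of $\pi_I$ at $p$ annihilates the tangent vector $\big(\lambda_i (q_i - p_i)\big)_{i \in I}$.
\end{lemma}

\begin{proof}
Applying $\Id + \varepsilon g$ to $p$, for $\varepsilon$ in a neighbourhood of $0 \in \Aaff^1$, gives a curve through $p$ along which $\pi_I$ is constant. In the chart $H$ its $i$th component is
\[ \frac{p_i + \varepsilon \lambda_i q_i}{1 + \varepsilon \lambda_i}, \]
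whose derivative at $\varepsilon = 0$ is $\lambda_i(q_i - p_i)$.
\end{proof}

\subsection{Weighted transversals} \label{sec: transversals}
Let $M$ be an $mk \times mk$ matrix over $\kk$, divided into $m \times m$ blocks $M_{ji}$ with $j \in [k]$ and $i \in [n] \setminus S$. Suppose that $M_{ji} = 0$ whenever $i \notin I_j$. Take a variable $z_{ji}$ for each edge $(j,i)$ of $\GS$, and write $M[z]$ for the matrix obtained by multiplying each corresponding block $M_{ji}$ by $z_{ji}$.

\begin{lemma} \label{lem: determinant}
The polynomial $\det M[z]$ lies in the span of the monomials $z^w := \prod z_{ji}^{w_{ji}}$ with $w \in T_m(\GS)$.
\end{lemma}

\begin{proof}
A term in the Leibniz expansion selects one entry from every row and every column. Let $w_{ji}$ be the number of entries it selects from the block $(j,i)$. Then $\sum_i w_{ji} = m$ for each $j$, and $\sum_j w_{ji} = m$ for each $i$. If the term is nonzero, then $w$ is supported on the edges and the term is a scalar multiple of $z^w$.
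\end{proof}

\subsection{Linear independence} \label{sec: independence}

\begin{proof}[Proof of Theorem~\ref{thm: upper bound}]
Let $Z$ be the fibre of $\fgt_\Ical$ over a general point $(x_1,\ldots,x_k)$, so that $|Z| = d_{r,n}(\Ical)$. Rigidify using $S$. Each $p \in Z$ is now a tuple $(p_1,\ldots,p_n)$, and the points $p_i$ with $i \in S$ do not depend on $p$. Choose a linear form $\ell$ vanishing at none of the finitely many points in these tuples, and regard the points as vectors in $H$.

Fix bases of $\ker \ell$ and of the tangent spaces $T_{x_j} X(r,I_j)$, all of which have dimension $m$. Let $J_p$ be the Jacobian matrix of $\fgt_\Ical$ at $p \in Z$; it is invertible by Section~\ref{sec: degrees}. Its block $(j,i)$ is the derivative of $\pi_{I_j}$ with respect to the $i$th point if $i \in I_j$, and is zero otherwise. So $J_p$ has the shape considered in Section~\ref{sec: transversals}.

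Represent each $x_j$ by vectors $(u_{ji})_{i \in I_j}$ in $\kk^r$. Every $p \in Z$ restricts to $x_j$, so we can choose $g_j(p) \in \GL_r$ and $t_{ji}(p) \in \kk^\times$ with
\[ g_j(p)\, u_{ji} = t_{ji}(p)\, p_i \qquad \text{for all } i \in I_j. \]
Let $t(p)$ be the tuple of scalars $t_{ji}(p)$ indexed by the edges of $\GS$. With division taken componentwise, define
\[ F_p(z) := \det J_p[z/t(p)]. \]
We claim that for $p,q \in Z$,
\begin{equation} \label{eqn: separation}
F_p(t(q)) \neq 0 \quad \Longleftrightarrow \quad p = q.
\end{equation}
Certainly $F_p(t(p)) = \det J_p \neq 0$. Now let $q \neq p$. For each $j$ we have
\[ g_j(q) g_j(p)^{-1} p_i = \frac{t_{ji}(q)}{t_{ji}(p)}\, q_i \qquad \text{for all } i \in I_j. \]
Apply Lemma~\ref{lem: motion} with $I = I_j$. Since $q_i = p_i$ for $i \in S$, it gives
\[ \sum_{i \in I_j \setminus S} \frac{t_{ji}(q)}{t_{ji}(p)}\, (J_p)_{ji}\, (q_i - p_i) = 0 \qquad \text{for all } j \in [k]. \]
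In other words, the nonzero vector $(q_i - p_i)_{i \in [n] \setminus S}$ lies in the kernel of $J_p[t(q)/t(p)]$. Hence $F_p(t(q)) = 0$, which proves \eqref{eqn: separation}.

If $\sum_{p \in Z} c_p F_p = 0$, then evaluating at $t(q)$ gives $c_q = 0$ for each $q \in Z$. So the $|Z|$ polynomials $F_p$ are linearly independent. By Lemma~\ref{lem: determinant}, applied to $M = J_p[1/t(p)]$, they all lie in one vector space of dimension $|T_m(\GS)|$.
\end{proof}

\begin{example}
The introduction of \cite{FNS} considers $r=3$, $\Ical = (12345, 34567, 56781, 78123)$ and $S = \{1,3,5,7\}$. Here $\GS$ is an $8$-cycle. Its two perfect matchings give the monomials
\[ a = z_{12} z_{24} z_{36} z_{48}, \qquad b = z_{14} z_{26} z_{38} z_{42}, \]
and its $2$-weighted transversals give $a^2$, $ab$ and $b^2$. The $F_p$ are thus independent quadratic forms in $a$ and $b$, and there can be at most three of them.
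\end{example}

\begin{remark}
We used only that $Z$ is a finite subset of a fibre and that $J_p$ is invertible for $p \in Z$. The same bound therefore holds for the number of points with invertible Jacobian in an arbitrary fibre, and in any characteristic.
\end{remark}

\section{Dimension reduction}

\noindent Recall that $\Ical'$ is obtained from $\Ical$ by adding the marking $n+1$ to each $I_j$.

\begin{theorem}[Theorem~\ref{thm: B}] \label{thm: dimension reduction}
We have $d_{r+1,n+1}(\Ical') = d_{r,n}(\Ical)$.
\end{theorem}

In Step~\ref{step: factor} we factor $\fgt_{\Ical'}$ through a comparison map $\Phi$. In Step~\ref{step: injective} we show that $\Phi$ is injective on an open set $\Ucal$, and in Step~\ref{step: nonempty} we exhibit a point of $\Ucal$.

\begin{proof}
Abbreviate
\[ X := X(r,[n]), \qquad X' := X(r+1,[n+1]), \qquad Y := \prod_{j=1}^k X(r,I_j). \]
Write $\pr$ for projection away from the point labelled $n+1$. This preserves linear generality and commutes with forgetting the other markings.

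\proofstep{The comparison map} \label{step: factor}
Rigidify $X(r+1,I_j')$ by placing the marking $n+1$ at $e_{r+1}$, and $r+1$ chosen markings of $I_j$ at $e_1,\ldots,e_r$ and $e_1 + \cdots + e_{r+1}$. The one remaining point has nonzero coordinates, so can be written uniquely as $[1:y_2:\cdots:y_{r+1}]$. Projection deletes the last coordinate and sends the chosen markings to the standard frame of $\PP^{r-1}$. Thus
\[ (\pr, y_{r+1}) \colon X(r+1,I_j') \hookrightarrow X(r,I_j) \times \Aaff^1 \]
is an open embedding. The target of $\fgt_{\Ical'}$ is therefore an open subset of $Y \times \Aaff^k$, and $\fgt_{\Ical'}$ factors as
\[ X' \xrightarrow{\ \Phi\ } X \times \Aaff^k \xrightarrow{\ \fgt_\Ical \times \Id\ } Y \times \Aaff^k, \]
where $\Phi$ records the projected configuration together with the coordinate $y_{r+1}$ for each $j$. All three varieties have dimension $rk$, so
\[ d_{r+1,n+1}(\Ical') = \deg \Phi \cdot d_{r,n}(\Ical). \]
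We may now assume $d_{r,n}(\Ical) > 0$. By Section~\ref{sec: degrees}, it is enough to show that $\Phi$ is injective on a nonempty open set.

\proofstep{Injectivity} \label{step: injective}
Represent a point of $X'$ by vectors $v_1,\ldots,v_{n+1} \in \kk^{r+1}$. The $r+2$ vectors $(v_i)_{i \in I_j}$ satisfy a nonzero linear relation, unique up to scale, which we view as a vector $\rho_j \in \kk^n$ supported on $I_j$. Let $\Ucal \subseteq X'$ be the locus where $\rho_1,\ldots,\rho_k$ are linearly independent. This condition does not depend on the representatives, and is open by Cramer's rule. The space of all relations among $v_1,\ldots,v_n$ has dimension $n-(r+1) = k$, so on $\Ucal$ it is spanned by the $\rho_j$.

Suppose that $v,w \in \Ucal$ satisfy $\Phi(v) = \Phi(w)$. Since $\pr(v) = \pr(w)$, we can choose representatives with $v_{n+1} = w_{n+1} =: e$ and
\[ v_i \equiv w_i \not\equiv 0 \pmod{\kk e} \qquad \text{for all } i \in [n]. \]
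Since $\fgt_{\Ical'}(v) = \fgt_{\Ical'}(w)$, there are $h_j \in \GL_{r+1}$ with $h_j v_i \in \kk^\times w_i$ for all $i \in I_j'$. Each $h_j$ preserves $\kk e$. The induced map on $\kk^{r+1}/\kk e$ fixes the points of a projective frame, so it is a scalar, and we rescale $h_j$ to make it the identity. Reducing modulo $\kk e$ then shows that $h_j v_i = w_i$ for all $i \in I_j$.

It follows that $w_1,\ldots,w_n$ satisfy each $\rho_j$, and hence every relation among $v_1,\ldots,v_n$. So there is a linear map $h$ with $h v_i = w_i$ for all $i \in [n]$. It agrees with $h_1$ on the spanning set $(v_i)_{i \in I_1}$, so $h = h_1$. In particular $h$ is invertible and preserves $\kk e$, and therefore $v = w$ in $X'$.

\proofstep{Nonemptiness} \label{step: nonempty}
Let $A$ be a general $k \times n$ matrix subject to $A_{ji} = 0$ for $i \notin I_j$, and let $S \subseteq [n]$ be any subset of size $r+1$. As $d_{r,n}(\Ical) > 0$, Theorem~\ref{thm: upper bound} provides an $(r-1)$-weighted transversal of $\GS$. K\H{o}nig's theorem \cite{Konig} states that a regular bipartite multigraph of positive degree has a perfect matching. Reading the weights as edge multiplicities, we see that $\GS$ has one. The minor of $A$ on the columns $[n] \setminus S$ is a signed sum of distinct monomials in the entries, one for each perfect matching. Hence all maximal minors of $A$ are nonzero.

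Let $R \subseteq \kk^n$ be the row space of $A$, and let $v_1,\ldots,v_n$ be the images of the standard basis vectors in $\kk^n/R \cong \kk^{r+1}$. A relation among $(v_i)_{i \in S}$ is an element of $R$ vanishing on $[n] \setminus S$, and so is zero. Thus $v_1,\ldots,v_n$ are linearly general, and appending a general vector $v_{n+1}$ gives a point of $X'$. Its relations $\rho_j$ are the rows of $A$, which are linearly independent. This point lies in $\Ucal$.
\end{proof}

\begin{thebibliography}{BELL23}

\bibitem[BF92]{BF}
L.~Babai and P.~Frankl.
\newblock \emph{Linear algebra methods in combinatorics}.
\newblock Lecture notes, University of Chicago, 1992.

\bibitem[BELL23]{BELL}
J.~Brakensiek, C.~Eur, M.~Larson, and S.~Li.
\newblock Kapranov degrees.
\newblock arXiv:2308.12285, 2023.

\bibitem[Car18]{Cardinal}
J.-P. Cardinal.
\newblock Solving square polynomial systems: a practical method using Bezout matrices.
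\newblock arXiv:1807.11088, 2018.

\bibitem[FNS26]{FNS}
A.~Fink, N.~Nabijou, and R.~Silversmith.
\newblock Counting point configurations in projective space.
\newblock arXiv:2601.15421, 2026.

\bibitem[Har77]{Hartshorne}
R.~Hartshorne.
\newblock \emph{Algebraic geometry}.
\newblock Graduate Texts in Mathematics 52. Springer, 1977.

\bibitem[Izm17]{Izmestiev}
I.~Izmestiev.
\newblock Statics and kinematics of frameworks in Euclidean and non-Euclidean geometry.
\newblock arXiv:1707.02172, 2017.

\bibitem[JK15]{JK}
T.~Jord\'an and V.~E. Kaszanitzky.
\newblock Sparse hypergraphs with applications in combinatorial rigidity.
\newblock \emph{Discrete Appl. Math.}, 185:93--101, 2015.

\bibitem[Kap93]{Kapranov}
M.~M. Kapranov.
\newblock Chow quotients of Grassmannians. I.
\newblock In \emph{I.~M. Gel'fand Seminar}, Adv. Soviet Math. 16, Part~2, pages 29--110. Amer. Math. Soc., 1993.

\bibitem[K\H{o}n16]{Konig}
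D.~K\H{o}nig.
\newblock \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre.
\newblock \emph{Math. Ann.}, 77:453--465, 1916.

\bibitem[Sil22]{Silversmith}
R.~Silversmith.
\newblock Cross-ratio degrees and perfect matchings.
\newblock \emph{Proc. Amer. Math. Soc.}, 150:5057--5072, 2022. arXiv:2107.04572.

\end{thebibliography}

\end{document}
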